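# Return to equilibrium for localised Davies generators: a sharp phase-space criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski and Zworski constructed localised Davies generators for Hamiltonians $P=p^w$ of quadratic growth and proved that the Gibbs state is stationary. We determine exactly which of these Hamiltonians relax exponentially to the Gibbs state at every temperature. This happens if and only if, from every distant point of phase space, one can lower $p$ by one unit by moving a bounded distance. Equivalently, the classical Gibbs measure satisfies a Poincaré inequality. The symmetrised generator has discrete spectrum at every temperature if and only if $|\nabla p|\to\infty$. No smallness, convexity or conservation law is assumed.

## 1. Introduction

### 1.1. Setting

Write $z=(x,\xi)\in\mathbb R^{2n}$ and $Z=(Z_1,\dots,Z_{2n})=(x,D_x)$. Let $S_{(k)}$ be the class of smooth functions whose derivatives of order at least $k$ are bounded. As in [GZ, Theorem 3], let $P=p^w$ be the Weyl quantisation of a symbol satisfying

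$$p\in S_{(2)}\text{ is real},\qquad p(z)\ge |z|^2/C-C. \tag{H}$$

Adding a constant, we assume $P\ge1$. Its eigenvalues are $E_1\le E_2\le\cdots$, and its Gibbs state is $\rho=e^{-P}/\operatorname{tr}e^{-P}$.

Let $\mathcal A$ be a finite or countable family of operators with

$$\sum_{A\in\mathcal A}\big(\|AP^{-1/2}\|^2+\|[P,A]P^{-1/2}\|^2\big)<\infty. \tag{A}$$

By the symbol calculus, the families in [GZ, Theorem 3] satisfy (A). Except in Theorem 3 below, we assume that **$\mathcal A$ is closed under adjoints and its linear span contains $Z_1,\dots,Z_{2n}$**. The basic example is $\mathcal A=\{x_j,D_{x_j}\}$.

Put $A(t)=e^{itP}Ae^{-itP}$. For $h(\nu)=\int\check h(t)e^{it\nu}dt$, put $A[h]=\int\check h(t)A(t)\,dt$. In an eigenbasis of $P$ we have $A[h]_{ab}=h(E_a-E_b)A_{ab}$.

Fix $\sigma>0$, $\kappa\in\mathbb R$, and an even function $\varphi\ge0$ with $0<\int e^{|\omega|/2}\varphi(\omega)\,d\omega<\infty$. Set

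$$h_\omega(\nu)=e^{-(\nu-\omega)^2/2\sigma^2},\qquad \gamma(\omega)=e^{-\omega/2}\varphi(\omega+\sigma^2/4).$$

The *localised Davies generator* of [CKG, GZ], with normalising constants absorbed in $\varphi$, is

$$\mathcal LT=-i[\kappa P+B,T]+\sum_A\int\gamma(\omega)A[h_\omega]\,T\,A[h_\omega]^*d\omega-\tfrac12\{R,T\}, \tag{1}$$

where

$$R=\sum_A\int\gamma(\omega)A[h_\omega]^*A[h_\omega]\,d\omega,\qquad B_{ab}=\tfrac i2\tanh\Big(\frac{E_a-E_b}4\Big)R_{ab}.$$

This $B$ solves the functional equation of [GZ, §2.4]. The inverse temperature is absorbed in $p$. We write $\mathcal L_\beta$ for the generator built from $\beta p$.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert–Schmidt norms. Put $\Gamma X=\rho^{1/4}X\rho^{1/4}$, and define the KMS norm by $\|\Gamma X\|_\rho=\|X\|_2$. Hölder's inequality gives $\|T\|_1\le\|T\|_\rho$. We say that $\mathcal L$ *relaxes exponentially* if there are $C,\lambda>0$ such that

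$$\|e^{t\mathcal L}T-(\operatorname{tr}T)\rho\|_\rho\le Ce^{-\lambda t}\|T-(\operatorname{tr}T)\rho\|_\rho \tag{2}$$

whenever $t\ge0$ and $\|T\|_\rho<\infty$. We shall see that $\mathcal L\Gamma=\Gamma(-H-i\kappa\operatorname{ad}_P)$, where $H\ge0$ is self-adjoint on Hilbert–Schmidt operators.

### 1.2. Previous results

Chen, Kastoryano and Gilyén [CKG] introduced (1) for matrices. Under (H), Galkowski and Zworski [GZ] proved that $\mathcal L\rho=0$, that $\mathcal L$ generates a contraction semigroup, and that the jump operators are pseudodifferential. They prove convergence to equilibrium only for the harmonic oscillator. Quadratic Hamiltonians are also treated in [CFL, SMBB].

The strongest results for non-quadratic Hamiltonians that I know are due to Becker, Rouzé and Salzmann.

- In [BRS1] they construct trace-preserving KMS-symmetric semigroups and prove convergence without a rate under additional hypotheses. They also give a sharp gap criterion for one-mode Hamiltonians that are functions of the number operator.
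- In [BRS2] they prove a gap for the harmonic oscillator plus either a finite-rank low-energy perturbation or a bounded perturbation with small ladder commutators.
- In [BRS3] they prove a gap for the Bose–Hubbard model with Metropolis-type filters, using conservation of particle number.
- In [BRS4] they prove entropy decay for Bose–Hubbard models and for finite-rank perturbations of the oscillator.

Becker and Zworski [BZ] find the optimal relaxation rate for a different, one-dimensional Lindbladian whose stationary state is pure. None of these results gives a gap for a general Hamiltonian satisfying (H), even when $p$ is convex.

### 1.3. New results

We say that $p$ satisfies the *descent condition* if there is $r_0>0$ such that

$$\min_{|w|\le r_0}p(z+w)\le p(z)-1\qquad\text{whenever }|z|\ge r_0. \tag{D}$$

Iterating (D) shows that it is unaffected by multiplying $p$ by a positive constant or adding a bounded function.

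**Theorem 1.** *In the setting of §1.1 the following hold.*

*(a) The semigroup $e^{t\mathcal L}$ preserves the trace, $\ker H=\mathbb C\rho^{1/2}$, and $\|e^{t\mathcal L}T-\rho\|_1\to0$ for every state $T$.*

*(b) If (D) holds, then $H$ has a spectral gap $\lambda>0$, and (2) holds with $C=1$. Every state with $\operatorname{tr}(Te^{aP})<\infty$ for some $a>0$ satisfies*

$$\|e^{t\mathcal L}T-\rho\|_1\le C_Te^{-a\lambda t/(1+a)}.$$

*(c) If $|\nabla p(z)|\to\infty$ as $|z|\to\infty$, then $H$ has compact resolvent.*

**Theorem 2.** *Suppose also that $\mathcal A$ consists of finitely many operators $a^w$ with $a\in S_{(1)}$. There is $\beta_0>0$, depending only on $p$ and $\mathcal A$, such that the following are equivalent.*

1. *The symbol $p$ satisfies (D).*
2. *$\mathcal L_\beta$ relaxes exponentially for every $\beta>0$.*
3. *$\mathcal L_\beta$ relaxes exponentially for some $\beta\in(0,\beta_0)$.*
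4. *The probability measure proportional to $e^{-\beta p}dz$ satisfies a Poincaré inequality for some, equivalently every, $\beta>0$.*

*Likewise, $|\nabla p|\to\infty$ if and only if $H_\beta$ has compact resolvent for every $\beta>0$, if and only if it does for some $\beta\in(0,\beta_0)$.*

The main new statements are Theorem 1(b), (c) and Theorem 2. For $\kappa=0$, Theorem 1(a) is close to results in [BRS1].

**Examples.** Following the gradient flow shows that $\liminf_{|z|\to\infty}|\nabla p|>0$ implies (D). Thus parts (b) and (c) of Theorem 1 apply, at every temperature, to every convex $p$ satisfying (H). They also apply to $-\Delta+|x|^2+a^w$ for every real $a\in S_{(1)}$, however large. This includes smooth bounded pair interactions of any strength with bounded derivatives.

On the other hand,

$$p=\xi^2+\langle x\rangle^2\big(2+\sin(10\log\langle x\rangle)\big)$$

satisfies (H) and violates (D), since it has arbitrarily wide wells. So the hypotheses of [GZ] alone do not imply exponential relaxation.

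We also remove the double-commutator hypothesis from the abstract generation theorem [GZ, Theorem 2]. The result contains the generation statement of [GZ, Theorem 3].

**Theorem 3.** *Let $P\ge1$ be self-adjoint on a separable Hilbert space, and assume only (A). Let $f,\gamma\in L^1(\mathbb R)$ with $\gamma\ge0$, and put $J_{A,\omega}=\int f(t)e^{-i\omega t}A(t)\,dt$. Let*

$$B=\sum_A\iint F(t,s)A(t)^*A(s)\,dt\,ds,\qquad F\in L^1(\mathbb R^2),$$

*be symmetric. Then the closure of*

$$Y=-i(\kappa P+B)-\tfrac12\sum_A\int\gamma(\omega)J_{A,\omega}^*J_{A,\omega}\,d\omega,\qquad D(Y)=D(P),$$

*generates a contraction semigroup. Consequently the associated Lindbladian defines a completely positive contraction semigroup on the trace class.*

The gap in Theorem 1 is obtained by compactness, so we give no numerical lower bound. We also do not claim that a gap at a single $\beta\ge\beta_0$ implies (D).

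### 1.4. Method

Suppose that $X=e^{-Q/2}$ is an approximate zero mode of $H$. We show that $Q$ and $P$ generate almost the same evolution of the $Z_j$. After recentring at a suitable point and energy and passing to a limit, irreducibility of the canonical commutation relations identifies the two groups up to a scalar. This forces a logarithmic lower bound on the limiting symbol, contradicting (D).

The sum-of-squares formula for $H$ goes back to [RFA], and to [BRS1] in infinite dimensions. Inverting a filter by a contour shift is used for finite systems in [BRS3]. Lemma 7 is a quantitative form of the classical principle that the KMS condition determines the modular group. Limits at infinity are a standard tool for essential spectra; see [HN, LS].

## 2. Pseudodifferential facts

Inner products are linear in the second variable. Let $W_z$ be the Weyl translations, with $W_z^*ZW_z=Z+z$, and let $\phi_z=W_z\phi_0$ be the standard coherent states. Put $N_z=1+|Z-z|^2$ and $d\ell=(2\pi)^{-n}dz$. If $X$ has Weyl symbol $u$ and $\|v\|=1$, then

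$$\|X\|_2^2=\int|u|^2d\ell=\int\|XW_zv\|^2d\ell(z),\qquad \sum_j\|[Z_j,X]\|_2^2=\int|\nabla u|^2d\ell. \tag{3}$$

Write $a^\flat=a*\pi^{-n}e^{-|\cdot|^2}$. Then $\langle\phi_z,a^w\phi_z\rangle=a^\flat(z)$ and $\int a(z)|\phi_z\rangle\langle\phi_z|\,d\ell=(a^\flat)^w$.

We use the Weyl calculus and its $L^2$ bounds [Z, Chapter 4]. In particular, the remainder of order $k$ in the composition formula depends continuously on the $k$th derivatives of the two factors.

**(P1)** If $a\in S_{(2)}$, then $a^\flat-a\in S_{(0)}$. Hence, for $0<\epsilon\le1$, the bound $a\ge\epsilon|\cdot-z|^2-C$ implies

$$a^w\ge\epsilon N_z-C',\qquad \|N_zu\|\le C_\epsilon(\|a^wu\|+\|u\|).$$

The constant $C'$ depends only on $C$ and bounds for the derivatives of $a$ of order at least two. The constant $C_\epsilon$ depends also on $\epsilon$. The second estimate follows from the first by summing, over $L=Z_j-z_j$, the identity

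$$\tfrac12\{L^2,a^w\}=La^wL+\tfrac12[L,[L,a^w]].$$

Under (H), ellipticity gives $D(P^s)=D(N_0^s)$ for $s\ge0$. Thus the eigenfunctions of $P$ are Schwartz functions and $e^{-tP}$ is trace class for $t>0$.

**(P2)** Up to signs and order, the operators $\dot Z_j=i[P,Z_j]$ are the $(\partial_jp)^w$. The composition formula gives

$$\ddot Z_j:=i[P,\dot Z_j]=\sum_lM_{jl}\dot Z_l+M_j$$

with bounded $M_{jl}$ and $M_j$.

**(P3)** For real $b\in S_{(1)}$, both $((b^2)^\flat)^w-((b^\flat)^w)^2$ and $(b^\flat-b)^w$ are bounded. Taking $b=\partial_jp$ gives

$$\int|\nabla p(z)|^2\|X\phi_z\|^2d\ell\le2\sum_j\|X\dot Z_j\|_2^2+C\|X\|_2^2.$$

**(P4)** For real $a\in S_{(2)}$, the operators $[a^w,N_0^m]N_0^{-m}$ are bounded. By Nelson's commutator theorem [RS, §X.5] and Grönwall's inequality, $a^w$ is essentially self-adjoint on $\mathscr S$ and its unitary group acts continuously on $\mathscr S$.

If real $p_k\to p_\infty$ in $C^\infty_{\rm loc}$, with uniform bounds on each derivative of order at least two, these estimates are uniform in $k$. Strong convergence of the groups then gives $e^{itp_k^w}u\to e^{itp_\infty^w}u$ in $\mathscr S$ for $u\in\mathscr S$.

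**(P5)** We use the Egorov theorem [GZ, Theorem 5], together with the flow estimate that follows it. These state that if $A=a^w$ with $a\in S_{(1)}$, then $A(t)=a_t^w$, where

$$\|\partial^\alpha a_t\|_\infty\le C_\alpha e^{C_\alpha|t|},\qquad|\alpha|\ge1.$$

Consequently, for any finite family of such $A$ there is $\Lambda>0$ such that, for $r=0,1,2$ and all $z$,

$$\|[\psi^w,A(t)]u\|\le Ce^{\Lambda|t|}|\psi|_{r,z}\|N_z^{r/2}u\|. \tag{4}$$

Here $|\psi|_{r,z}=\max_{1\le|\alpha|\le n_0}\sup_y\langle y-z\rangle^{-r}|\partial^\alpha\psi(y)|$, with $n_0$ depending only on $n$. The estimate is uniform in $z$ because the commutator involves only derivatives of the two symbols. Replacing $p$ by $\beta p$ replaces $\Lambda$ by $\beta\Lambda$.

## 3. Generation and the Dirichlet form

The following is a dissipative version of Nelson's argument.

**Lemma 4.** *Let $M\ge1$ be self-adjoint. Let $Y$ be dissipative on $D(M)$, with $YM^{-1}$ bounded and $\operatorname{Re}\langle Mu,Yu\rangle\le c\langle u,Mu\rangle$. Then $\overline Y$ generates a contraction semigroup.*

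*Proof.* Take $\lambda>\max(c,0)$ and $v\perp\operatorname{Ran}(\lambda-Y)$. With $u=M^{-1}v$,

$$0=\operatorname{Re}\langle Mu,(\lambda-Y)u\rangle\ge(\lambda-c)\langle u,Mu\rangle.$$

Thus $v=0$, and the Lumer–Phillips theorem applies. ∎

*Proof of Theorem 3.* Let $\mathscr D^s$ be the Hilbert scale with norm $\|P^su\|$. Commuting one factor of $P$ through $A$ shows that $A:\mathscr D^{s+1/2}\to\mathscr D^s$ for $s=\pm1$. By interpolation this holds for $|s|\le1$, with square-summable norms. By duality $A^*:\mathscr D^{1/2}\to\mathscr D^0$. Hence $YP^{-1}$ is bounded, and $Y$ is dissipative.

Let $u\in\mathscr D^2$. The Leibniz rule and (A) give $|\langle u,[P,B]u\rangle|\le C\|P^{1/2}u\|^2$. For each jump $J$,

$$\operatorname{Re}\langle Pu,J^*Ju\rangle=\|P^{1/2}Ju\|^2-\operatorname{Re}\langle[P,J]u,Ju\rangle.$$

Summing and integrating gives $\operatorname{Re}\langle Pu,Yu\rangle\le C\|P^{1/2}u\|^2$. This extends to $D(P)$, so Lemma 4 applies.

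The identity $2\operatorname{Re}\langle u,Yu\rangle+\sum_A\int\gamma\|J_{A,\omega}u\|^2d\omega=0$ extends to $D(\overline Y)$ by closure. Under these conditions Davies's theorem [D] provides the minimal completely positive contraction semigroup. Its generator is given by the Lindblad formula on the operators $(1-\overline Y)^{-1}S(1-\overline Y^*)^{-1}$ with $S$ trace class. These include all $P^{-1}SP^{-1}$ with $S$ trace class. ∎

Theorem 3 applies to (1) and defines $e^{t\mathcal L}$, as in [GZ]. Indeed, the two-frequency multiplier defining $B$ is

$$\tfrac i2\tanh\Big(\frac{\nu'-\nu}4\Big)e^{-(\nu-\nu')^2/4\sigma^2}\int\gamma(\omega)e^{-(\omega-(\nu+\nu')/2)^2/\sigma^2}d\omega,$$

which is the Fourier transform of an integrable function.

Let $\mathcal F$ be the space of finite matrices in the eigenbasis of $P$. On Hilbert–Schmidt operators put $\mathbf PX=PX+XP$, with its natural domain $\mathcal D$. Then $\mathcal F$ is a core for $\mathbf P$.

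Set

$$g(s)=\frac1{\cosh 2\pi s},\qquad\|y\|_g^2=\int g(s)\|y(s)\|^2ds.$$

We have $\int g(s)e^{is\nu}ds=(2\cosh(\nu/4))^{-1}$ and $g(s+t)\le e^{2\pi|t|}g(s)$.

Let $\mu$ be the product of counting measure on $\mathcal A$ and $e^{\sigma^2/16}\varphi(\omega)d\omega$. For each $(A,\omega)$ define

$$V=A[h_\omega],\qquad V_\pm=A[e^{\mp\nu/4}h_\omega],\qquad(\delta_{A,\omega}X)(s)=V_+(s)X-XV_-(s).$$

The time kernels of $V_\pm$ are bounded by $Ce^{|\omega|/4}e^{-\sigma^2t^2/2}$. For $X\in\mathcal D$ put

$$HX=R_gX+XR_g-\int VXV^*d\mu,\qquad R_g=\int g(s)R(s)\,ds.$$

The operator $H$ is $\mathbf P$-bounded, since $R_gP^{-1}$ is bounded and $\|P^{1/2}XP^{1/2}\|_2\le\|\mathbf PX\|_2$.

**Lemma 5.** *For $X\in\mathcal D$,*

$$\mathcal E(X):=\langle X,HX\rangle=\int\|\delta_{A,\omega}X\|_g^2\,d\mu. \tag{5}$$

*The operator $H$ is essentially self-adjoint on $\mathcal F$, and $H\rho^{1/2}=0$. The closure $\mathcal G$ of $-H-i\kappa\operatorname{ad}_P$ generates a contraction semigroup, and*

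$$e^{t\mathcal L}\Gamma=\Gamma e^{t\mathcal G}. \tag{6}$$

*Proof.* Completing the square gives

$$h_\omega(\nu)=e^{\omega/4+\sigma^2/32}e^{-\nu/4}h_{\omega+\sigma^2/4}(\nu).$$

So the jump term in (1) is $\int V_+TV_+^*d\mu$, and $R=\int V_+^*V_+d\mu$. The map $(A,\omega)\mapsto(A^*,-\omega)$ preserves $\mu$ and sends $V_\pm$ to $V_\mp^*$.

Expand the right side of (5) for $X\in\mathcal F$, using this symmetry. The two squares give $\langle X,R_gX+XR_g\rangle$. The cross terms give

$$-\sum_\pm\iint g(s)\operatorname{tr}\big(X^*V_\pm(s)XV_\mp(s)^*\big)\,ds\,d\mu.$$

Each product $\overline{X_{ad}}V_{ab}X_{bc}\overline{V_{dc}}$ occurs here with the factor $\sum_\pm\int g(s)e^{is\theta\mp\theta/4}ds=1$, where $\theta=E_a-E_b-E_d+E_c$. This proves (5) on $\mathcal F$, and hence on $\mathcal D$. Comparing matrix entries gives $\delta_{A,\omega}\rho^{1/2}=0$, so $H\rho^{1/2}=0$.

Next, for $X\in\mathcal F$ and $\delta=\delta_{A,\omega}$,

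$$\delta\mathbf PX-\mathbf P\delta X=-[P,V_+(s)]X-X[P,V_-(s)].$$

By (A) and the polarisation of (5), $\operatorname{Re}\langle\mathbf PX,HX\rangle\ge-C\langle X,\mathbf PX\rangle$. Also $\operatorname{Re}\langle\mathbf PX,i[P,X]\rangle=0$. Lemma 4 shows that $\mathcal G$ generates a contraction semigroup. The case $\kappa=0$ gives essential self-adjointness.

Finally, comparing matrix entries gives

$$V_+\rho^{1/4}=\rho^{1/4}V,\qquad(iB+\tfrac12R)\rho^{1/4}=\rho^{1/4}R_g.$$

Hence $\mathcal L\Gamma=\Gamma\mathcal G$ on $\mathcal F$. Since $\|P(\Gamma X)P\|_1\le C\|X\|_2$, the map $\Gamma$ is bounded into the domain of the generator $\mathcal L$. The identity therefore extends to $D(\mathcal G)$, which proves (6). ∎

We keep the names $H$ and $\mathcal E$ for the closures. By closure, $D(\mathcal G)$ lies in the form domain and $\operatorname{Re}\langle X,\mathcal GX\rangle=-\mathcal E(X)$ there. Write $\|X\|_{\mathcal E}^2=\mathcal E(X)+\|X\|_2^2$.

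We need the usual Beurling–Deny inequalities. Since $H(X^*)=(HX)^*$, we have $\mathcal E(X_1+iX_2)=\mathcal E(X_1)+\mathcal E(X_2)$ for self-adjoint $X_1,X_2$. If $X=X^*\in\mathcal F$ has positive and negative parts $X^\pm$, then

$$\langle X^+,HX^-\rangle=-\int\operatorname{tr}(X^+VX^-V^*)\,d\mu\le0.$$

Therefore

$$\mathcal E(|X|)\le\mathcal E(X^+)+\mathcal E(X^-)\le\mathcal E(X). \tag{7}$$

## 4. Removing the filter

Let $\Sigma=\{|\operatorname{Im}\nu|\le3\pi/2\}$. Call $h$ *admissible* if it is holomorphic near $\Sigma$ and $|h|_\Sigma:=\sup_\Sigma(1+|\nu|^2)|h(\nu)|<\infty$. A contour shift then gives $|\check h(t)|\le C|h|_\Sigma e^{-3\pi|t|/2}$.

For a bounded continuous function $y$ with values in a Hilbert space, put $h(D_s)y(s)=\int\check h(t)y(s+t)\,dt$. These operators compose by multiplying the functions $h$. The Minkowski and Cauchy–Schwarz inequalities give

$$\|h(D_s)y\|_g+\|h(D_s)y(0)\|\le C|h|_\Sigma\|y\|_g. \tag{8}$$

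Let $\chi_\epsilon(\nu)=e^{-(\epsilon\nu)^4}$ for $0<\epsilon\le1$. By scaling, $\int|\check\chi_\epsilon(t)||t|e^{\pi|t|}dt\le C\epsilon$. Thus $\|y-\chi_\epsilon(D_s)y\|_g\le C\epsilon\|y'\|_g$. If $h$ and $\chi_\epsilon/h$ are admissible, it follows that

$$\|y\|_g\le C_\epsilon\|h(D_s)y\|_g+C\epsilon\|y'\|_g. \tag{9}$$

The Sobolev inequality on unit intervals gives

$$\|y(s)\|\le Ce^{\pi|s|}(\|y\|_g+\|y'\|_g). \tag{10}$$

Put $h_*(\nu)=e^{-\nu^2/\sigma^2}$ and $L_j=Z_j[h_*e^{-\nu/4}]$. For $X\in\mathcal F$ define

$$d_j(s)=L_j(s)X-XL_j(s)^*.$$

If $Z_j=\sum_Ac_AA$, then $d_j=\sum_Ac_A(h_*/h_\omega)(D_s)\delta_{A,\omega}X$ for every $\omega$. The quotients $h_*/h_\omega$ are uniformly admissible for bounded $\omega$. Apply (8) and integrate over a bounded interval on which $\int\varphi>0$. This gives

$$\sum_j\|d_j\|_g^2\le C\mathcal E(X). \tag{11}$$

**Lemma 6.** *For $X\in\mathcal F$ and $s\in\mathbb R$,*

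$$\|[Z_j,X]\|_2+e^{-\pi|s|}\big(\|\dot Z_j(s)X\|_2+\|X\dot Z_j(s)\|_2\big)\le C\|X\|_{\mathcal E}.$$

*Proof.* Splitting $X$ into four positive parts and using (7), we may assume $X\ge0$. Write $L_j=F_j+iG_j$, with the symmetric operators

$$F_j=Z_j[h_*\cosh(\nu/4)],\qquad G_j=\dot Z_j\big[h_*\sinh(\nu/4)/\nu\big].$$

Both are integrals of $Z_j(t)$ against kernels with Gaussian decay. By (4) with $r=0$, we have $\|[Z_j(t),Z_j(t')]\|\le Ce^{\Lambda|t-t'|}$. So $[F_j,G_j]$ is bounded.

Since $d_j=[F_j(s),X]+i\{G_j(s),X\}$, cyclicity of the trace gives

$$\|d_j(s)\|_2^2=\|[F_j(s),X]\|_2^2+\|\{G_j(s),X\}\|_2^2+2\operatorname{tr}\big(X^2\,i[F_j,G_j](s)\big).$$

Positivity of $X$ gives $\|\{G_j(s),X\}\|_2^2\ge2\|G_j(s)X\|_2^2$. By (11),

$$\|[F_j(\cdot),X]\|_g+\|G_j(\cdot)X\|_g\le C\|X\|_{\mathcal E}.$$

Neither $\cosh(\nu/4)$ nor $\sinh(\nu/4)/\nu$ vanishes in $\Sigma$, so (9) applies to both multipliers above.

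First take $y_j(s)=\dot Z_j(s)X$. By (P2), $\|y_j'(s)\|_2\le C(\sum_l\|y_l(s)\|_2+\|X\|_2)$. Hence

$$\sum_j\|y_j\|_g\le C_\epsilon\|X\|_{\mathcal E}+C\epsilon\sum_j\|y_j\|_g.$$

These norms are finite because $X\in\mathcal F$. Taking $\epsilon$ small bounds $\|y_j\|_g$ and $\|y_j'\|_g$ by $C\|X\|_{\mathcal E}$.

Next apply (9) to $[Z_j(s),X]$, whose derivative is $y_j-y_j^*$. This gives the same bound for that function and its derivative. Now use (10). ∎

For a compact operator $X\ge0$, write $X=e^{-Q/2}$, with $Q=+\infty$ on $\ker X$. **All functions of $Q$ are defined to be zero on $\ker X$.** In particular $U(t)=e^{itQ}$ satisfies $U(t+r)=U(t)U(r)$, and $U(0)$ is the support projection of $X$.

**Lemma 7.** *Let $0\le X\in\mathcal F$, and put $\Delta_j(t)=Z_j(t)U(t)-U(t)Z_j$. For $0<\epsilon\le1$,*

$$\|\Delta_j(t)X\|_2\le e^{2\pi|t|}\big(C_\epsilon\mathcal E(X)^{1/2}+C\epsilon\|X\|_{\mathcal E}\big).$$

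*Proof.* Choose an orthonormal eigenbasis $e_a$ of $X$ consisting of finite combinations of eigenfunctions of $P$. Write $Xe_a=x_ae_a$, with $x_a=e^{-q_a/2}$.

Fix $a,b$ with $x_b>0$. Put $\alpha=q_a-q_b\in(-\infty,\infty]$ and $y(s)=\langle e_a,Z_j(s)e_b\rangle$. The corresponding entry of $d_j$ is

$$d_{ab}=x_b\big[h_*e^{-\nu/4}(1-e^{(\nu-\alpha)/2})\big](D_s)y.$$

Consider the multiplier

$$m_\alpha(\nu)=\frac{\chi_\epsilon(\nu)e^{\nu/4}}{h_*(\nu)}\cdot\frac{e^{it\nu}-e^{it\alpha}}{1-e^{(\nu-\alpha)/2}}.$$

When $\alpha=\infty$, both exponentials involving $\alpha$ are read as zero. The singularity at $\nu=\alpha$ is removable, and $|1-e^{\zeta/2}|\ge c\min(1,|\zeta|)$ on $\Sigma$. Hence $|m_\alpha|_\Sigma\le C_\epsilon e^{2\pi|t|}$, uniformly in $\alpha$.

With $y_\epsilon=\chi_\epsilon(D_s)y$, estimate (8) gives

$$x_b|y_\epsilon(t)-e^{it\alpha}y_\epsilon(0)|=|m_\alpha(D_s)d_{ab}(0)|\le C_\epsilon e^{2\pi|t|}\|d_{ab}\|_g.$$

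Put $Z^\epsilon_j=Z_j[\chi_\epsilon]$. Sum the squares over $a,b$ and use (11):

$$\|(Z^\epsilon_j(t)U(t)-U(t)Z_j^\epsilon)X\|_2\le C_\epsilon e^{2\pi|t|}\mathcal E(X)^{1/2}.$$

By Lemma 6,

$$\|(Z_j^\epsilon(t)-Z_j(t))X\|_2\le\int|\check\chi_\epsilon(r)|\,\|(Z_j(t+r)-Z_j(t))X\|_2\,dr\le C\epsilon e^{\pi|t|}\|X\|_{\mathcal E}.$$

Since $U(t)$ is a contraction commuting with $X$, the lemma follows. ∎

## 5. Limits of approximate zero modes

On $\mathbb R^{2n}\times\mathbb R$ put $dm=e^{-E}d\ell(z)\,dE$. For $\theta\ge0$, the spectral theorem gives

$$\int e^{-E}\theta(Q-E)\,dE=\Big(\int e^\tau\theta(\tau)\,d\tau\Big)X^2. \tag{12}$$

**Proposition 8.** *Let $0\le X_k=e^{-Q_k/2}\in\mathcal F$ satisfy $\|X_k\|_2=1$ and $\mathcal E(X_k)\to0$. Let $\Omega_k\subset\{(z,E):|\nabla p(z)|\le M\}$ be measurable, with $\inf_km(\Omega_k)>0$. After passing to a subsequence, there are $(z_k,E_k)\in\Omega_k$ with the following properties.*

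*(i) The symbols $p_k=p(z_k+\cdot)-p(z_k)$ converge in $C^\infty_{\rm loc}$ to some $p_\infty\in S_{(2)}$.*

*(ii) There is a positive operator-valued measure $\Phi$ on $\mathbb R$, with $\Phi(\mathbb R)\le1$, such that for every $\theta\in C_0(\mathbb R)$,*

$$W_{z_k}^*\theta(Q_k-E_k)W_{z_k}\to\int\theta\,d\Phi\quad\text{weakly}.$$

*(iii) With $P_\infty=p_\infty^w$, there are scalars $c(t)$ such that*

$$\int e^{it\tau}d\Phi(\tau)=c(t)e^{itP_\infty},\qquad t\in\mathbb R.$$

Here and below, $E_k$ denotes the selected energy rather than an eigenvalue of $P$.

*Proof.* **Step 1: an energy cutoff.** Fix $j$ and $K\in\mathbb N$, and suppress the index $k$. Put $\eta_K(\tau)=e^{-\tau^2/K^2}$ and $\eta=\eta_K(Q-E)$. Define

$$\Xi(t)=Z_j(t)U(t)\eta^2-U(t)\eta Z_j\eta.$$

These are finite-rank operators with Schwartz kernels, and

$$Z_j(t)U(t)\eta^2-U(t)\eta^2Z_j=\Xi(t)-U(t)\Xi(0)^*. \tag{13}$$

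Inserting $U(t)\eta=\int\check\eta_K(r)e^{-irE}U(t+r)\,dr$ gives $\Xi=\Xi_1+\Xi_2$, where

$$\begin{aligned}\Xi_1(t)&=\int\check\eta_K(r)e^{-irE}\big(Z_j(t)-Z_j(t+r)\big)U(t+r)\eta\,dr,\\ \Xi_2(t)&=\int\check\eta_K(r)e^{-irE}\Delta_j(t+r)\eta\,dr.\end{aligned}$$

Let $u$ be a Hermite function. If $|\nabla p(z)|\le M$, then $|p|_{1,z}\le C$. Estimate (4) with $\psi=p$ gives $\|\dot Z_j(s)W_zu\|\le C_ue^{\Lambda|s|}$. Consequently

$$\|\Xi_1(t)^*W_zu\|\le C_{t,u}/K, \tag{14}$$

uniformly in $k$, $E$ and such $z$.

By (3), Minkowski's inequality and (12),

$$\Big(\int\|\Xi_2(t)^*W_zu\|^2dm\Big)^{1/2}\le C_K\int|\check\eta_K(r)|\,\|\Delta_j(t+r)X_k\|_2\,dr. \tag{15}$$

The right side tends to zero as $k\to\infty$. To see this, apply Lemma 7 and let first $k\to\infty$ and then $\epsilon\to0$.

**Step 2: choice of centres.** Enumerate the countably many choices of $j$, $K\in\mathbb N$, $t\in\mathbb Q$ and Hermite function $u$. Let $f_{k,l}(z,E)=\|\Xi_2(t)^*W_zu\|$ correspond to the $l$th choice.

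By (15), we can choose $l_k\to\infty$ so slowly that $\int\sum_{l\le l_k}f_{k,l}^2\,dm\to0$. Since $\inf m(\Omega_k)>0$, there are $(z_k,E_k)\in\Omega_k$ with $f_{k,l}(z_k,E_k)\to0$ for every $l$.

The gradients $\nabla p(z_k)$ are bounded, so the Arzelà–Ascoli theorem gives (i) along a subsequence. Weak compactness, separability of $C_0(\mathbb R)$ and the Riesz representation theorem give (ii) along a further subsequence.

**Step 3: the limit equation.** Put $Z_j^k(t)=e^{itp_k^w}Z_je^{-itp_k^w}$ for $k\le\infty$. Then

$$W_{z_k}^*Z_j(t)W_{z_k}=Z_j^k(t)+(z_k)_j,$$

and $Z_j^k(t)u\to Z_j^\infty(t)u$ by (P4).

Take the matrix element of (13) between $W_{z_k}u$ and $W_{z_k}v$, for Hermite functions $u,v$ and rational $t$. Multiply it by $e^{-itE_k}$. The constants $(z_k)_j$ cancel. Letting $k\to\infty$ and using (14) and Step 2, we obtain

$$\big|\langle Z_j^\infty(t)u,S_K(t)v\rangle-\langle u,S_K(t)Z_jv\rangle\big|\le C_{t,u,v}/K,$$

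where $S_K(t)=\int e^{it\tau}\eta_K(\tau)^2d\Phi(\tau)$.

As $K\to\infty$, $S_K(t)$ tends weakly to $S(t)=\int e^{it\tau}d\Phi(\tau)$. Thus

$$\langle Z_j^\infty(t)u,S(t)v\rangle=\langle u,S(t)Z_jv\rangle.$$

By continuity this holds for all $u,v\in\mathscr S$. Replacing $u$ by $e^{itP_\infty}u$ shows that the bounded operator $e^{-itP_\infty}S(t)$ commutes with every $Z_j$ as a map $\mathscr S\to\mathscr S'$. Its Weyl symbol has zero gradient, so the operator is scalar. This proves (iii) for rational $t$, and weak continuity gives it for all $t$. ∎

## 6. Proof of Theorem 1

### Part (a)

Since $\ker H$ is closed under adjoints, it suffices to consider a self-adjoint element of it. Approximate this element in form norm by self-adjoint elements of $\mathcal F$. Taking positive and negative parts is continuous in Hilbert–Schmidt norm. By (7), each nonzero part, once normalised, is a limit $X$ of a sequence $X_k$ as in Proposition 8.

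Apply that proposition with $\Omega_k$ a fixed compact cube. We may assume $(z_k,E_k)\to(z,E)$. Write $X=e^{-Q/2}$. For $\theta\in C_0(\mathbb R)$, continuous functional calculus gives $\theta(Q_k-E_k)\to\theta(Q-E)$ in norm. Also $P_\infty=W_z^*PW_z-p(z)$. So (iii) becomes

$$e^{itQ}=c_1(t)e^{itP}$$

for scalars $c_1(t)$. At $t=0$ this shows that $X$ is injective. Then $c_1$ is a continuous character, so $Q=P+\text{const}$ and $X=\rho^{1/2}$. Therefore $\ker H=\mathbb C\rho^{1/2}$.

The contraction $e^{t\mathcal G}$ fixes $\rho^{1/2}$, and hence so does its adjoint. Since $\operatorname{tr}\Gamma X=\langle\rho^{1/2},X\rangle$ and $\Gamma$ has dense range, (6) shows that $e^{t\mathcal L}$ preserves the trace.

Let $X\in\mathcal D$ be orthogonal to $\rho^{1/2}$. We have

$$2\int_0^\infty\mathcal E(e^{t\mathcal G}X)\,dt\le\|X\|_2^2,$$

so $\mathcal E(e^{t_k\mathcal G}X)\to0$ along some sequence $t_k\to\infty$. Every weak limit point of $e^{t_k\mathcal G}X$ lies in $\ker H$ and is orthogonal to $\rho^{1/2}$. Hence this sequence tends weakly to zero.

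The map $\Gamma$ is compact into the trace class, as one sees by approximating $\rho^{1/4}$ by finite-rank operators in the Schatten 4-norm. Thus $\|e^{t_k\mathcal L}\Gamma X\|_1\to0$. Contractivity gives the same limit as $t\to\infty$. Such $\Gamma X$ are dense among trace-class operators of trace zero, which proves (a).

### Part (c)

Suppose that $X_k\in\mathcal F$, $\|X_k\|_2=1$, $\mathcal E(X_k)$ is bounded, and $X_k\to0$ weakly. By Lemma 6, the vectors

$$Z_jX_k\phi_z=[Z_j,X_k]\phi_z+X_kZ_j\phi_z$$

are bounded for each fixed $z$. The embedding $D(N_0^{1/2})\subset L^2$ is compact, so $\|X_k\phi_z\|\to0$. Dominated convergence, (P3) and Lemma 6 give

$$\int_{|z|\le r}\|X_k\phi_z\|^2d\ell\to0\quad\text{for every }r,\qquad\int|\nabla p|^2\|X_k\phi_z\|^2d\ell\le C. \tag{16}$$

If $|\nabla p|\to\infty$, this contradicts $\int\|X_k\phi_z\|^2d\ell=1$. Since $\mathcal F$ is a core, $H$ has no essential spectrum. This proves (c).

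### Part (b)

We first record a lattice version of (D). There is $C$ such that, for $l\in\mathbb N$ and $|z|\ge lr_0$, some $w\in\mathbb Z^{2n}$ satisfies

$$|w|\le lr_0+C,\qquad p(z+w)\le p(z)-l+C. \tag{17}$$

To see this, apply (D) $l$ times to reach a point $z'$. Take a unit cube of the lattice $z+\mathbb Z^{2n}$ containing $z'$. One of its vertices $z''$ satisfies $\nabla p(z')\cdot(z''-z')\le0$. The Hessian bound then gives $p(z'')\le p(z')+C$.

Assume (D), and suppose that $0$ lies in the essential spectrum of $H$. There are weakly null unit vectors $X_k\in\mathcal F$ with $\mathcal E(X_k)\to0$. Taking real or imaginary parts and renormalising, we may assume that they are self-adjoint. They satisfy (16).

Replace $X_k$ by $|X_k|$. This preserves (16), and by (7) it preserves $\mathcal E(X_k)\to0$. Write $X_k=e^{-Q_k/2}$.

**Step 1: finding good centres.** Let $u_k(\cdot,E)$ be the Weyl symbol of $\eta_1(Q_k-E)$, and put

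$$b_k(z,E)=\langle\phi_z,\eta_1(Q_k-E)\phi_z\rangle=u_k^\flat(z,E)\in[0,1].$$

By (3) and (12), $\int b_k\,dm=c_1$ and $\int|u_k|^2dm=c_2$ are positive constants independent of $k$.

For $q\in\mathbb R$ and $q\le q'\le\infty$,

$$\int e^{-E}|\eta_1(q-E)-\eta_1(q'-E)|^2dE\le Ce^{-q}\min(1,(q'-q)^2)\le C'(e^{-q/2}-e^{-q'/2})^2.$$

Apply this entrywise in an eigenbasis of $X_k$. By (3) and Lemma 6,

$$\int|\nabla_zu_k|^2dm\le C\sum_j\|[Z_j,X_k]\|_2^2\le C_1.$$

The map $u\mapsto u^\flat$ is the Fourier multiplier $e^{-|\zeta|^2/4}$. Plancherel's theorem and Jensen's inequality therefore give

$$\int b_k^2\,dm\ge c_2e^{-C_1/(2c_2)}.$$

On the other hand, $\int b_k^2\,dm\le\delta c_1+m\{b_k\ge\delta\}$. So there is $\delta>0$ with $m\{b_k\ge\delta\}\ge\delta$ for all $k$.

By (12), $\int e^{-E}b_k(z,E)\,dE=c_1\|X_k\phi_z\|^2$. Hence (16) gives

$$\int|\nabla p|^2b_k\,dm\le C,\qquad\int_{|z|\le r_k}b_k\,dm\to0$$

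for some sequence $r_k\to\infty$.

Finally put $\theta_0(\tau)=e^{-\tau/2}\mathbf 1_{\tau\le0}$ and

$$\Theta_k(z,E)=\sum_{w\in\mathbb Z^{2n}}\langle w\rangle^{-2n-1}\langle\phi_{z+w},\theta_0(Q_k-E)\phi_{z+w}\rangle.$$

By (3) and (12), $\int\Theta_k\,dm\le C$. Chebyshev's inequality now shows that, for a large fixed $M$ and all large $k$, the set

$$\Omega_k=\{b_k\ge\delta,\quad|\nabla p|\le M,\quad\Theta_k\le M,\quad|z|\ge r_k\}$$

has $m(\Omega_k)\ge\delta/2$. Apply Proposition 8 to these sets.

**Step 2: a lower bound for the limiting symbol.** For a unit vector $u$, put $\Phi_u=\langle u,\Phi(\cdot)u\rangle$, and let $\Pi_u$ be its spectral measure for $P_\infty$. By (iii), every $\Phi_u$ has mass $c(0)$. Moreover,

$$c(0)\ge\int\eta_1\,d\Phi_{\phi_0}=\lim_kb_k(z_k,E_k)\ge\delta.$$

Comparing Fourier transforms, (iii) also gives

$$\Phi_u*\Pi_v=\Phi_v*\Pi_u.$$

For a nonzero positive measure $\varpi$, write $I(\varpi)=\int e^{-\tau/2}d\varpi(\tau)\in(0,\infty]$. By Tonelli's theorem,

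$$I(\Phi_u)I(\Pi_v)=I(\Phi_v)I(\Pi_u).$$

Fix a unit vector $v$ such that $\Pi_v$ has compact support. Then $I(\Pi_v)<\infty$ and $I(\Phi_v)>0$. Hence $I(\Pi_u)\le CI(\Phi_u)$ for every unit vector $u$.

Take $u=\phi_w$ with $w\in\mathbb Z^{2n}$. The bound $\Theta_k(z_k,E_k)\le M$, the inequality $e^{-\tau/2}\le1+\theta_0(\tau)$, and lower semicontinuity under the convergence (ii) give

$$I(\Phi_{\phi_w})\le1+M\langle w\rangle^{2n+1}.$$

Jensen's inequality and (P1) give

$$I(\Pi_{\phi_w})\ge e^{-\langle\phi_w,P_\infty\phi_w\rangle/2}\ge ce^{-p_\infty(w)/2}.$$

Therefore

$$p_\infty(w)\ge-C\log(2+|w|),\qquad w\in\mathbb Z^{2n}. \tag{18}$$

However, $|z_k|\to\infty$. Passing to the limit in (17) gives, for every $l$, a lattice point $w$ with $|w|\le lr_0+C$ and $p_\infty(w)\le-l+C$. This contradicts (18) for large $l$.

**Step 3: decay.** We have shown that $0$ is a simple isolated eigenvalue of $H$. Let $\lambda>0$ be the gap. For $X\in D(\mathcal G)$ orthogonal to $\rho^{1/2}$,

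$$\frac d{dt}\|e^{t\mathcal G}X\|_2^2=-2\mathcal E(e^{t\mathcal G}X)\le-2\lambda\|e^{t\mathcal G}X\|_2^2.$$

By density and (6), this proves (2) with $C=1$.

Let $T$ be a state with $\operatorname{tr}(Te^{aP})<\infty$, and put $T_E=\mathbf 1_{P\le E}T\mathbf 1_{P\le E}$. Then

$$\|T-T_E\|_1\le2\big(\operatorname{tr}T\mathbf 1_{P>E}\big)^{1/2}\le C_Te^{-aE/2},\qquad\|T_E\|_\rho\le Ce^{E/2}.$$

Thus $\|e^{t\mathcal L}T-\rho\|_1\le2C_Te^{-aE/2}+Ce^{E/2-\lambda t}$. Choose $E=2\lambda t/(1+a)$. ∎

## 7. Proof of Theorem 2

Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

If (D) fails, there are points $z_k$ with

$$|z_k|\ge k,\qquad p(z_k+w)>p(z_k)-1\quad\text{for }|w|\le k. \tag{19}$$

Taylor's formula then shows that $\nabla p(z_k)$ is bounded. Hence $|p(z_k+w)-p(z_k)|\le M\langle w\rangle^2$ for all $w$, with $M$ independent of $k$.

### 7.1. The implication $3\Rightarrow1$

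Let $\Lambda$ be the exponent in (4) for the family $\mathcal A$, and put $\beta_0=\pi/\Lambda$. Replacing $p$ by $\beta p$ with $\beta<\beta_0$, we may assume that (4) holds with $\Lambda<\pi$. Suppose that (D) fails.

Choose $0\le\psi_0\in S_{(2)}$ that vanishes for $|w|\le\frac12$ and equals $2M|w|^2$ for $|w|\ge1$. For $0<\epsilon<\frac12$ define

$$\psi(z_k+w)=\epsilon|w|^2+k^2\psi_0(w/k),\qquad\tilde p=p-p(z_k)+\psi.$$

Then $\tilde p(z_k)=0$ and $\tilde p(z_k+w)\ge\epsilon|w|^2-1$. The derivatives of $\tilde p$ of order at least two are bounded uniformly in $k$ and $\epsilon$. Put

$$\tilde P=\tilde p^w,\qquad X=X_{k,\epsilon}=e^{-\tilde P/2}/\|e^{-\tilde P/2}\|_2\in\mathcal D.$$

By (P1), $\tilde P\ge\epsilon N_{z_k}-C$ and $\langle\phi_{z_k},\tilde P\phi_{z_k}\rangle\le C$. The min–max principle gives

$$\operatorname{tr}(X^2e^{\tilde P/2})=\frac{\operatorname{tr}e^{-\tilde P/2}}{\operatorname{tr}e^{-\tilde P}}\le C\epsilon^{-n}.$$

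Hence $\operatorname{tr}(X^2\tilde P^2)\le C_\epsilon$, and Jensen's inequality gives $\operatorname{tr}(X^2\tilde P)\le C\log(1/\epsilon)$. By (P1) again,

$$\epsilon\|N_{z_k}^{1/2}X\|_2^2\le C\log(1/\epsilon),\qquad\|N_{z_k}X\|_2\le C_\epsilon. \tag{20}$$

The first summand of $\psi$ has $|\cdot|_{1,z_k}\le C\epsilon$. The second has $|\cdot|_{2,z_k}\le C/k$, because it vanishes for $|w|\le k/2$. By (4) and (20),

$$\|[\psi^w,A(t)]X\|_2\le C\vartheta e^{\Lambda|t|},\qquad\vartheta=\sqrt{\epsilon\log(1/\epsilon)}+C_\epsilon/k.$$

Let $\tilde A(t)=e^{it\tilde P}Ae^{-it\tilde P}$. On $\mathscr S$, Duhamel's formula reads

$$\tilde A(t)-A(t)=i\int_0^te^{ir\tilde P}[\psi^w,A(t-r)]e^{-ir\tilde P}dr.$$

Since $X$ commutes with $\tilde P$ and $\mathcal A$ is closed under adjoints, it follows that

$$\|(\tilde A(t)-A(t))X\|_2+\|X(\tilde A(t)-A(t))\|_2\le C\vartheta e^{\Lambda|t|}.$$

The analogue of $\delta_{A,\omega}$ built from $\tilde P$ annihilates $X$. Therefore

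$$\|(\delta_{A,\omega}X)(s)\|_2\le C\vartheta e^{|\omega|/4}e^{\Lambda|s|}.$$

As $\Lambda<\pi$, formula (5) gives $\mathcal E(X)\le C\vartheta^2$.

For fixed $\epsilon$, the vectors $X_{k,\epsilon}$ tend weakly to zero as $k\to\infty$. This follows from (20), since $N_{z_k}^{-1/2}\to0$ strongly. Thus the bottom of the essential spectrum of $H$ is at most $C\epsilon\log(1/\epsilon)$. Letting $\epsilon\to0$ shows that it is zero.

It remains to show that the term $\kappa P$ cannot restore exponential relaxation. For $X\in\mathcal D$ put

$$X^0(t)=e^{-i\kappa tP}Xe^{i\kappa tP},\qquad Y(t)=e^{t\mathcal G}X-X^0(t).$$

Shifting $s$ in (5) gives $\mathcal E(X^0(t))\le e^{2\pi|\kappa t|}\mathcal E(X)$. Since $Y'=\mathcal GY-HX^0$,

$$\frac d{dt}\|Y\|_2^2\le-2\mathcal E(Y)+2\mathcal E(Y)^{1/2}\mathcal E(X^0)^{1/2}\le\tfrac12e^{2\pi|\kappa t|}\mathcal E(X).$$

There are unit vectors $X\in\mathcal D$ orthogonal to $\rho^{1/2}$ with $\mathcal E(X)$ arbitrarily small. So $e^{t\mathcal G}$ has norm one on the orthogonal complement of $\rho^{1/2}$ for every $t\ge0$, and (2) fails. This proves $3\Rightarrow1$.

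### 7.2. Compact resolvent

Sufficiency of $|\nabla p|\to\infty$ is Theorem 1(c). For necessity, again assume $\Lambda<\pi$, and suppose that $|z_k|\to\infty$ with $\nabla p(z_k)$ bounded.

For $A=a^w\in\mathcal A$, the vectors $(A-a(z_k))\phi_{z_k}$ are bounded. Integrating (4) in time, with $\psi=p$ and $r=1$, gives

$$\|(A(t)-a(z_k))\phi_{z_k}\|\le Ce^{\Lambda|t|}.$$

Subtracting a scalar from $A$ does not change $\delta_{A,\omega}$. By (5), the weakly null unit vectors $|\phi_{z_k}\rangle\langle\phi_{z_k}|$ therefore have bounded $\mathcal E$. So $H$ does not have compact resolvent.

### 7.3. The equivalence $1\Leftrightarrow4$

Since (D) is invariant under scaling, we may take $\beta=1$. Write $d\pi=e^{-p}dz$ and $\mathcal I(f)=\int|\nabla f|^2d\pi$.

Assume (D), and let $f$ be real and smooth, and constant outside a compact set. Integration by parts and the Hessian bound give

$$\int f^2|\nabla p|^2d\pi\le4\mathcal I(f)+C\int f^2d\pi.$$

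So for a large fixed $M$,

$$\int_{|\nabla p|>M}f^2d\pi\le\mathcal I(f)+\tfrac14\int f^2d\pi.$$

If $|\nabla p(z)|\le M$ and $|z|\ge lr_0$, choose $w$ as in (17). Then

$$(f^2e^{-p})(z)\le2e^{C-l}(f^2e^{-p})(z+w)+C_l\int_0^1(|\nabla f|^2e^{-p})(z+tw)\,dt.$$

There are $O(l^{2n})$ possible values of $w$. Sum the right side over all of them and integrate in $z$. For large fixed $l$, the first terms contribute at most $\frac14\int f^2d\pi$. Hence

$$\int f^2d\pi\le C\mathcal I(f)+2\int_{|z|\le lr_0}f^2d\pi.$$

Subtract from $f$ its mean on this ball, and apply the Poincaré inequality on the ball. This proves statement 4.

Conversely, suppose (D) fails and take $z_k$ as in (19). Along a subsequence, $p(z_k+\cdot)-p(z_k)$ converges locally uniformly. Put

$$f_k(z_k+w)=\big(e^{-\epsilon|w|}-e^{-\epsilon k/2}\big)_+.$$

By (19) and dominated convergence, $\mathcal I(f_k)/\int f_k^2d\pi\to\epsilon^2$. The support of $f_k$ lies in $\{|z|\ge k/2\}$, whose measure tends to zero. So the ratio of the variance of $f_k$ to its second moment tends to one. Since $\epsilon>0$ is arbitrary, no Poincaré inequality holds. ∎
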